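\documentclass[prd,nofootinbib]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\de}{\mathrm{d}}
\newcommand{\K}{\mathrm{K}}

\begin{document}
\title{Existence of thin general-relativistic Keplerian disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the stationary Einstein--Euler equations admit self-gravitating polytropic tori in Keplerian rotation around a spinning black hole. Dyba, Mach and Malec computed such tori numerically as models of the disk in OJ 287. Our result covers every subextremal spin and all polytropic exponents $13/11<\gamma\le2$. The inner edge can be prescribed anywhere outside the photon orbit, the outer radius $R_2$ can have any sufficiently large value, and the height $H$ any sufficiently small one. Around a hole of mass $M$, the mass of the torus is of order $MH^2/R_2^2$ and its maximal density is of order $MH/R_2^4$.
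\end{abstract}

\maketitle

\section{Introduction}

The blazar OJ 287 shows two optical outbursts roughly every twelve years. Sillanp\"a\"a et al.\ \cite{Sil} proposed that it hosts a pair of black holes. Lehto and Valtonen \cite{LV} attributed the outbursts to passages of the lighter hole through a disk orbiting the heavier one. Their model, refined in \cite{Dey}, needs a disk that is wide, thin and much lighter than the secondary hole.

Dyba, Mach and Malec \cite{DMM} asked whether such a disk can be an equilibrium in full general relativity. They used the Keplerian rotation law of \cite{KKM} and computed seven tori, for one spin and for $\gamma=4/3$ and $5/3$. Three of these are thin and light enough. They also observed that the height and the maximal density cannot be chosen independently. Later work explored heavy tori, bifurcations and other equations of state \cite{DKM,KMM}. All these solutions are numerical.

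Existence theorems are known for slowly rotating relativistic stars \cite{Heilig,Makino}, and for Kerr-like holes surrounded by a scalar field \cite{CSR2} or a collisionless gas \cite{Jabiri}. Linear perturbations of the Kerr metric by stationary sources are studied in \cite{KK}. We know of no existence proof for self-gravitating Keplerian fluid tori. The obstacle is that there is no test-fluid torus to perturb: a massless Keplerian disk has zero thickness, as noted in the Newtonian setting in \cite{MMP}. Radial pressure gradients are as weak as the self-gravity, so even the leading-order profile solves a nonlinear free boundary problem.

In this paper we solve that problem and construct exact solutions from it. Section \ref{eqs} collects the equations. Section \ref{results} contains the theorem and its proof. The main new step is a virial inequality which prevents the disk from splitting into rings or detaching from its prescribed edges. In Sec.\ \ref{disc} we compare the theorem with the data of \cite{DMM} and state its limitations. A summary closes the paper.

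\section{On equations and physical quantities}
\label{eqs}

We set $G=c=1$. All fields are stationary, axially symmetric and invariant under $z\to-z$. The metric is
\begin{equation}
\de s^2=-\alpha^2\de t^2+X(\de\varphi-\omega\,\de t)^2+e^{2\lambda}(\de\varpi^2+\de z^2),\qquad \sigma\equiv\alpha\sqrt X\equiv\varpi B .
\end{equation}
The subscript K refers to the Kerr metric with mass $M$ and spin parameter $a$, for which $B_\K=1$. Except in the theorem and in Secs.\ \ref{disc} and \ref{sum}, we put $M=1$. We also use conformal coordinates $x\ge0$, $0\le\theta\le\pi$, given by
\[
\varpi=\ell\sinh x\sin\theta,\qquad z=\ell\cosh x\cos\theta,\qquad \ell=\sqrt{1-a^2}.
\]
The horizon is $x=0$, and the Boyer--Lindquist radius is $r=1+\ell\cosh x$.

The fluid has rest-mass density $\rho$, pressure $p=K\rho^\gamma$ with $\gamma=1+1/n$, and specific enthalpy $h=1+(n+1)K\rho^{1/n}$. Its four-velocity is $u^t(\partial_t+\Omega\partial_\varphi)$, with $\Omega>0$; negative $a$ means counterrotation. Define
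\[
N=\alpha^2-X(\Omega-\omega)^2=(u^t)^{-2},\qquad j=u^tu_\varphi=-\tfrac12\partial_\Omega\ln N,\qquad \vartheta=2j(\Omega-\omega).
\]
Let $\nabla$ and $\Delta_2$ be the flat operators in the $(\varpi,z)$ plane. The Einstein equations \cite{Bardeen,CSR1} consist of
\begin{subequations}
\label{E}
\begin{align}
\varpi^{-2}\nabla\cdot(\varpi^2\nabla B)&=S_1\equiv16\pi Be^{2\lambda}p,\label{Ea}\\
\sigma^{-1}\nabla\cdot(\sigma\nabla\ln X)+X^2\sigma^{-2}|\nabla\omega|^2&=S_2\equiv-8\pi e^{2\lambda}[\rho h(1+\vartheta)-2p],\label{Eb}\\
\sigma X^{-2}\nabla\cdot(X^2\sigma^{-1}\nabla\omega)&=S_3\equiv-16\pi\sigma^2X^{-2}e^{2\lambda}\rho hj,\label{Ec}\\
\Delta_2\lambda+\alpha^{-1}\Delta_2\alpha-\tfrac34X^2\sigma^{-2}|\nabla\omega|^2&=S_4\equiv8\pi e^{2\lambda}(p+\tfrac12\rho h\vartheta),\label{Ed}
\end{align}
\end{subequations}
and of the trace-free meridional equation $\Phi=0$, where
\begin{equation}
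\Phi\equiv\sigma(R_{xx}-R_{\theta\theta}-2iR_{x\theta})=-\sqrt X\,\partial^2\alpha-\alpha\,\partial^2\sqrt X+2\,\partial\hat\lambda\,\partial\sigma+\frac{X^2}{2\sigma}(\partial\omega)^2 .
\label{Phi}
\end{equation}
Here $\partial=\partial_x-i\partial_\theta$, and $e^{2\hat\lambda}$ is the conformal factor in the coordinates $(x,\theta)$. The angular momentum of the hole is $J_\mathrm{H}=-\frac18\int_0^\pi X^2\sigma^{-1}\partial_x\omega\,\de\theta$, evaluated at $x=0$.

The Keplerian rotation law \cite{KKM} has two parameters, $w$ and $\tilde a$:
\begin{equation}
j=-\frac12\frac{\de\ln\Lambda}{\de\Omega},\qquad \Lambda=1-\tilde a^2\Omega^2-3(w^2\Omega)^{2/3}(1-\tilde a\Omega)^{4/3}.
\label{law}
\end{equation}
It says that $\Omega$ is a critical point of $N/\Lambda$. On the Kerr equator,
\[
N=1-a^2\Omega^2-r^2\Omega^2-2(1-a\Omega)^2/r .
\]
For fixed $\Omega$ this has a nondegenerate maximum in $r$, located where $\Omega=\Omega_\K(r)=(r^{3/2}+a)^{-1}$. The maximal value is $\Lambda$ with $w=1$, $\tilde a=a$. It is positive exactly when
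\[
\beta\equiv r-3+2a/\sqrt r>0,
\]
that is, outside the circular photon orbit. There $N/\Lambda$, as a function of $\Omega$, has a nondegenerate local maximum equal to $1$ at $\Omega_\K(r)$.

This maximum persists near any compact part of the equator outside the photon orbit, for metrics close to Kerr and $(w,\tilde a)$ close to $(1,a)$. It defines $\Omega$ and
\begin{equation}
W=-\tfrac12\max_\Omega\ln(N/\Lambda)
\end{equation}
as smooth functions of the point, the values of the metric functions, and $(w,\tilde a)$. With this $\Omega$ the law (\ref{law}) holds, and the Euler equations reduce to $\ln h-W=\mathrm{const}$ in the fluid.

On the Kerr equator, with $w=1$ and $\tilde a=a$,
\begin{equation}
W=0,\qquad \frac{\partial W}{\partial(w^2)}=-\frac1\beta,\qquad -\partial_z^2W=\nu^2\equiv\frac{e^{2\lambda}\Omega_\K^2}{N}\Big(1-\frac{4a}{r^{3/2}}+\frac{3a^2}{r^2}\Big).
\label{kerr}
\end{equation}
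The last relation is the standard formula for the vertical epicyclic frequency \cite{AF}. Its bracket equals $[\beta+3(1-a/\sqrt r)^2]/r$, so it is positive. Put $k=e^{2\lambda}/\nu$. The function $\beta$ and the circumferential radius $\sqrt X$ have positive $\varpi$-derivatives. For large $\varpi$,
\begin{equation}
\beta\sim\sqrt X\sim\varpi,\qquad k\sim\varpi^{3/2},\qquad j\sim\varpi^{1/2},\qquad\vartheta\sim2/\varpi,
\label{asym}
\end{equation}
and these relations can be differentiated.

We describe a torus by the circumferential radii $R_1<R_2$ of its equatorial edges, its maximal density $\rho_\mathrm{m}$, its rest mass $M_\mathrm{d}$, and its height $H$. The height is the largest proper distance from the equator to the surface along lines of constant $\varpi$.

\section{Analytic results}
\label{results}

\begin{theorem}
Fix $|a|<M$, $13/11<\gamma\le2$ and $0<\delta<1/2$. Let $R_\mathrm{ph}$ be the circumferential radius of the Kerr photon orbit with $\Omega>0$. There are constants $R_*$ and $C$ with the following property. Whenever
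\[
R_2\ge R_*,\qquad R_\mathrm{ph}+\delta M\le R_1\le(1-\delta)R_2,
\]
there is $H_0>0$ such that for every $0<H<H_0$ the Einstein--Euler equations have a stationary, axially symmetric solution as follows.
\begin{enumerate}
\item[(i)] The metric is asymptotically flat, with a regular axis and a regular nondegenerate horizon. It is $C^{2,1/3}$, smooth away from the fluid, and tends to the Kerr metric as $H\to0$.
\item[(ii)] The fluid is a polytrope with exponent $\gamma$. It fills a single solid torus with edges $R_1$, $R_2$ and height $H$. It obeys the law (\ref{law}) exactly, with $w^2=M+O(H^2)$, $\tilde a=a+O(H^2)$ and $J_\mathrm{H}=\tilde aM$.
\item[(iii)] Its mass and density satisfy
\begin{equation}
C^{-1}\le\frac{M_\mathrm{d}R_2^2}{MH^2}\le C,\qquad C^{-1}\le\frac{\rho_\mathrm{m}R_2^4}{MH}\le C .
\label{scaling}
\end{equation}
\end{enumerate}
Any sufficiently small $\rho_\mathrm{m}$ can be prescribed instead of $H$.
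\end{theorem}

The proof rests on the following scaling. If the thickness and the density are of order $\epsilon$, then $\ln h$ and the potential of the disk are both of order $\epsilon^2$. Vertical integration, as usual for thin disks, raises the polytropic index by one half. We therefore set
\[
q=n+\tfrac12\in[\tfrac32,6),\qquad\kappa=3-\tfrac q2\in(0,\tfrac94].
\]
We first solve the resulting equation for the surface density in Newtonian gravity, then in the Kerr geometry, and finally restore $\epsilon>0$.

We use the fixed point index of compact maps on closed convex sets, with its standard properties \cite{GD}: excision, homotopy invariance, commutativity, the product formula and Leray--Schauder continuation. The letters $c$, $C$ denote positive constants, and $f_+=\max(f,0)$.

\subsection{Newtonian profiles}

Let $0\le y_1\le1-\delta/2$. Let $\mathcal K$ be the set of nonnegative $\Sigma\in C^{1/4}[y_1,1]$ that vanish at both ends and satisfy $\int2\pi y\Sigma\,\de y=1$. We extend such functions by zero and write $\|\Sigma\|$ for the $C^{1/4}$ norm. For $0\le\tau\le1$ put
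\[
u(y)=\int\frac{2\pi y'\Sigma(y')}{y_>}\Big[1+\tau\sum_{i\ge1}c_i\Big(\frac{y_<}{y_>}\Big)^{2i}\Big]\de y',\qquad c_i=\Big[\frac{(2i-1)!!}{(2i)!!}\Big]^2,
\]
where $y_>$ and $y_<$ are the larger and smaller of $y,y'$. For $\tau=1$ this is the positive potential of a flat disk. For $\tau=0$ it is the potential of nested spherical shells. In all cases $\|u\|_{C^{1,1/4}}\le C\|\Sigma\|$.

For a decreasing function $b$ and a weight $\hat k$ on $[y_1,1]$, define
\[
\Pi_bu=u-u(1)-[u(y_1)-u(1)]E_b,\qquad E_b=\frac{b-b(1)}{b(y_1)-b(1)},\qquad
\mathcal N_{\hat k}f=\frac{\hat kf_+^q}{\int_{y_1}^1 2\pi y\hat kf_+^q\,\de y}.
\]
We set $E_{1/y}=0$ if $y_1=0$. The map $\Pi_b$ represents the adjustment of the Bernoulli constant and of $w$ that fixes the two edges. The Newtonian profile equation is
\begin{equation}
\Sigma=\mathcal N_{y^{3/2}}f,\qquad f=\Pi_{1/y}u .
\label{newt}
\end{equation}
It is a weighted relative of the fractional plasma problem \cite{Chan}. We call a solution \emph{admissible} if $u(y_1)\ge u(1)$. This is the thin-disk form of the inequality $w^2\ge M$ conjectured in \cite{MMP}.

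\begin{lemma}
\label{L1}
An admissible solution has $u(y_1)>u(1)$, $f>0$ on $(y_1,1)$, and $f'(1)<0$. If $y_1>0$, then also $f'(y_1)>0$.
\end{lemma}

\begin{proof}
Write $f=u-A_0-A_1/y$ for all $y>0$, where $A_1=y_1[u(y_1)-u(1)]/(1-y_1)\ge0$. In this subsection $t=\ln y$ and $I=[\ln y_1,0]$. Put $v=e^{t/2}f$ and $s=2\pi e^{3t/2}\Sigma$. Equation (\ref{newt}) becomes
\[
v=G*s-V,\qquad s=\mu e^{\kappa t}v_+^q\ \text{ on }I,\qquad\int e^{t/2}s\,\de t=1,
\]
where $\mu^{-1}=\int_{y_1}^1 y^{5/2}f_+^q\,\de y$ and
\[
G(t)=e^{-|t|/2}\Big(1+\tau\sum_{i\ge1}c_ie^{-2i|t|}\Big),\qquad V=A_0e^{t/2}+A_1e^{-t/2}.
\]

Let $\tilde s$ be $s$, or its restriction to one side of a point where $v\le0$. Multiply $v'=G'*s-V'$ by $\tilde s\xi$, with $\xi$ locally Lipschitz, and integrate by parts. This gives the virial (Pohozaev) identity
\begin{equation}
\frac1{q+1}\int\tilde sv(\xi'+\kappa\xi)=\int\tilde s\xi\,[V'-G'*(s-\tilde s)]-\frac12\iint\tilde s(t)\tilde s(t')[\xi(t)-\xi(t')]G'(t-t').
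\label{vir}
\end{equation}
If $y_1=0$, then $A_1=0$ and $v=O(e^{t/2})$, so for the multipliers used below there is no boundary term at $-\infty$. Taking $\tilde s=s$ and $\xi=1$ yields
\begin{equation}
A_0=A_1\int e^{-t/2}s+\frac{2\kappa}{q+1}\int sv>A_1 .
\label{vir0}
\end{equation}

\emph{The key inequality.} Let $t_0=-\infty$, or let $v(t_0)\le0$. Let $s_2\ne0$ be the part of $s$ to the right of $t_0$, and put $s_1=s-s_2$. We claim that
\begin{equation}
A_0-A_1e^{-t}\ge\int e^{-t'/2}s_2(t')\,\de t'\quad\text{for all }t\in\operatorname{supp}s_2
\label{bad}
\end{equation}
is impossible.

Take $\tilde s=s_2$ and $\xi=e^{-\kappa t}$, so that the left side of (\ref{vir}) vanishes. We have $G'*s_1\le0$ on the support of $s_2$, and $V'=\frac12e^{t/2}(A_0-A_1e^{-t})$. For $t>t'$ put $\zeta=e^{t'-t}$, so that
\[
-2G'(t-t')=\zeta^{1/2}g(\zeta),\qquad g(\zeta)=1+\tau\sum_{i\ge1}(4i+1)c_i\zeta^{2i}.
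\]
Inserting (\ref{bad}) and symmetrizing, we obtain
\begin{equation}
0\ge\iint_{t>t'}s_2(t)s_2(t')e^{-\kappa t'}\zeta^{1/2}\big[1+\zeta^{\kappa-1}-(1-\zeta^\kappa)g(\zeta)\big].
\label{contra}
\end{equation}

We show that the bracket is positive for $0<\zeta<1$. It decreases with $\kappa$, so it suffices to take $\kappa=9/4$. The numbers $(4i+1)c_i$ increase, because $(2i+1)^2(4i+5)-(2i+2)^2(4i+1)=1$. Their limit is $4/\pi<4/3$. Hence $g\le(1+\zeta^2/3)/(1-\zeta^2)$. Moreover,
\[
\frac{1-\zeta^{9/4}}{1-\zeta^2}=1+\frac{\zeta^{5/4}}{1+\zeta}\,\frac{\zeta^{3/4}}{1+\zeta^{1/4}+\zeta^{1/2}+\zeta^{3/4}}\le1+\frac{\zeta^{5/4}}4 .
\]
Thus $(1-\zeta^{9/4})g\le1+\frac23\zeta^{5/4}$. This contradicts (\ref{contra}) and proves the claim.

\emph{No gaps.} Suppose that $v(t_0)\le0$ and that both $s_1$ and $s_2$ are nonzero. We have $G'(t)\ge\frac12e^{t/2}$ for $t<0$. So (\ref{vir}) with $\tilde s=s_1$ and $\xi=1$ gives
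\[
\int s_1e^{t/2}(A_0-A_1e^{-t})\ge\int s_1e^{t/2}\cdot\int s_2e^{-t/2}.
\]
Since $A_0-A_1e^{-t}$ is nondecreasing, (\ref{bad}) follows, which is impossible. Hence the support of $\Sigma$ is an interval $[y_-,y_+]$, with $f>0$ in its interior.

\emph{The edges.} Suppose $u(y_1)=u(1)$. Then $A_1=0$ and $A_0=u(y_1)\ge u(0)=\int e^{-t/2}s$, because $u$ is nondecreasing on $[0,y_1]$. This is (\ref{bad}) with $t_0=-\infty$. Therefore $u(y_1)>u(1)$.

For $y\ge y_+$, $f$ is a convex function of $1/y$. It vanishes at $y_+$ and tends to $-A_0<0$ at infinity. So $f'(y_+)<0$ and $f<0$ beyond $y_+$, which forces $y_+=1$.

If $y_1>0$, then $yf$ is convex on $[0,y_-]$, vanishes at $y_-$, and equals $-A_1<0$ at $0$. In the same way $f'(y_-)>0$ and $y_-=y_1$. If $y_1=0$, then $f(0)>0$, so $y_-=0$.
\end{proof}

\begin{lemma}
\label{L2}
The admissible solutions with $0\le\tau\le1$ and $0\le y_1\le1-\delta/2$ form a compact set in $C^{1/4}[0,1]$. On this set, $\mu$ and $u(y_1)-u(1)$ lie between positive constants.
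\end{lemma}

\begin{proof}
\emph{Preliminary bounds.} By Lemma \ref{L1}, $A_0\le u$ on $[1-\delta/2,1]$. The integral of $u$ over this interval is bounded, so $A_1<A_0\le C$. Now (\ref{vir0}) bounds the energy:
\begin{equation}
\int s\,G*s=\int sv+A_0+A_1\int e^{-t/2}s\le C .
\label{energy}
\end{equation}
Since $G\ge e^{-|t|/2}$, the integral of $s$ over any unit interval is at most $C$. We call this the local mass bound.

Next, $|G'|\le Ce^{-|t|/2}(1+\tau/|t|)$, so $G$ has only a logarithmic singularity. Hence $G*s$ is bounded in every $L^m$, $m<\infty$, uniformly on unit intervals. Since $0\le V\le G*s$ on $I$ and $|V'|\le V/2$, the derivative $V'$ is bounded within unit distance of $I$.

Suppose $s\le D$ with $D\ge1$, and let $t\in I$, $|t-t'|\le1$. Splitting the convolution at distance $2|t-t'|+1/D$ from $t$ gives
\begin{equation}
|v(t)-v(t')|\le C|t-t'|+C\tau\varrho(D|t-t'|),\qquad\varrho(d)=d\ln(e+1/d).
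\label{modulus}
\end{equation}

\emph{The number $\bar v=\max e^{\kappa t/q}v$ is bounded below.} Otherwise $v_+\to0$ locally uniformly along a sequence of solutions. Pass to a subsequence on which $\tau$, $A_0$, $A_1$ and the measures $s\,\de t$ converge. The limit measure $s_\infty$ satisfies $\int e^{t/2}s_\infty=1$, by the local mass bound.

Let $t_V\in[-\infty,0)$ be the minimum point of $V$. For $T>0$ use (\ref{vir}) with $\tilde s=s$ and
\[
\xi=\max(t,-T)-\max(t_V,-T).
\]
Then $\xi V'\ge0$ everywhere, and $\xi'+\kappa\xi\le0$ for $t<-T$. So the left side is at most $o(1)$, while both terms on the right are nonnegative. Both therefore tend to zero.

We have $|tG'(t)|\ge c_T(\tau+|t|)$ for $|t|\le T$. Since $T$ is arbitrary, the vanishing of the double integral shows that $\tau\to0$ and that $s_\infty$ is a single atom, at some $t_*$. The vanishing of $\int s\xi V'$ then gives $V_\infty'(t_*)=0$. Thus $V_\infty$ is a multiple of $\cosh\frac12(t-t_*)$. But $v\to0$ on $[-\delta/2,0]$, so there $V_\infty$ is a positive multiple of $e^{-|t-t_*|/2}$. This is a contradiction.

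\emph{The number $\mu$ is bounded above.} Suppose $\mu\to\infty$. Then $D=\max s=\mu\bar v^q\to\infty$. Let the maximum be attained at $t_m$, and put $v_m=v(t_m)\ge\bar v\ge c$. Fix $d>0$ with $C\tau\varrho(d)\le v_m/3$. By (\ref{modulus}), eventually $v\ge v_m/2$ for $|t-t_m|\le d/D$. This interval lies in $I$, since $v<0$ outside $I$. It carries mass at least $2^{-q}d$.

If $\tau/v_m\to0$ along a subsequence, then $d$ can be arbitrarily large, contradicting the local mass bound. Otherwise $\tau\ge c$, and a fixed small $d$ is allowed. The energy is then at least $c\ln D$, contradicting (\ref{energy}).

\emph{Conclusion.} Now $s\le Ce^{\kappa t}(G*s)^q$. So the $L^2$ norm of $s$ on $[t-1,t]$ is at most $Ce^{bt}$, with $b=\kappa$.

Such a bound implies $G*s\le Ce^{b't}$ for $t\le0$ and any $b'<\min(b,\frac12)$. This improves $b$ to $\kappa+qb'$. After finitely many steps $b>\frac12$, and then $G*s\le Ce^{t/2}$. Hence $u$, $f$ and $\Sigma$ are bounded, and $\mu\ge c$.

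Since $|E_{1/y}|+y|E_{1/y}'|\le C$, we find in turn that $u$ and $\Sigma$ are bounded in $C^{1/2}$, that $u$ is bounded in $C^1$, and that $\Sigma$ is uniformly Lipschitz. Limits of admissible solutions are admissible solutions, also when $y_1\to0$. Lemma \ref{L1} and compactness give $u(y_1)-u(1)\ge c$.
\end{proof}

Define the relatively open set
\[
\mathcal O=\Big\{\Sigma\in\mathcal K:\ \|\Sigma\|<C_0,\ \ u(y_1)-u(1)>c_0,\ \ \int_{y_1}^1 y^{5/2}(\Pi_{1/y}u)_+^q\,\de y>c_0\Big\}.
\]
By Lemma \ref{L2} we can choose $C_0$ and $c_0$, independently of $\tau$ and $y_1$, so that all admissible solutions satisfy these inequalities with $C_0/2$ and $2c_0$.

\begin{lemma}
\label{L3}
For $y_1>0$ the map $T\Sigma=\mathcal N_{y^{3/2}}\Pi_{1/y}u$ has index $1$ on $\mathcal O$.
\end{lemma}

\begin{proof}
The image of $\overline{\mathcal O}$ is uniformly Lipschitz, so $T$ is compact. Fixed points in $\overline{\mathcal O}$ are admissible, so none lies on the boundary. The index is therefore independent of $\tau$, and it does not change if we increase $C_0$ or decrease $c_0$.

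For $\tau=0$ we have $(yf)''=-2\pi\Sigma$. Thus $yf$ is concave and positive for every $\Sigma\in\mathcal K$, and $T\Sigma\le C(y_1)$. Deform $T$ linearly to a constant map with value in $\mathcal K$. All fixed points of this deformation are uniformly bounded, so a fixed fraction of their mass stays away from the edges. Consequently $\max f\ge c$, $u(y_1)-u(1)\ge c$, and $\|\Sigma\|\le C$. They lie in an enlarged $\mathcal O$, and the index is that of the constant map.
\end{proof}

From now on $\tau=1$.

\subsection{The metric of a weak source}

Here we regard the $S_i$ in (\ref{E}) as given functions, supported in a closed rectangle $\mathcal R\subset\{\varpi>0\}$. Put
\[
U=\ln(X/X_\K),\qquad \delta\omega=\omega-\omega_\K,\qquad \delta\lambda=\lambda-\lambda_\K,\qquad\Psi=(B-1,U,\delta\omega).
\]
Let $\Gamma S$ be the planar logarithmic potential of $S=(S_1,S_2,S_3)$, multiplied by a cutoff that equals $1$ near $\mathcal R$ and has compact support in $\{\varpi>0\}$. As in \cite{CSR1,CSR2}, we rely on the harmonic map structure behind the uniqueness theorem for the Kerr metric \cite{Carter,Robinson}.

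\begin{lemma}
\label{L4}
For small $S\in L^4$ and small $\eta\in\mathbb R$, Eqs.\ (\ref{Ea})--(\ref{Ec}) have a solution with $J_\mathrm{H}=(1+\eta)a$. Its linear part $\mathcal G(S,\eta)$ is locally $W^{2,4}$, and
\begin{equation}
\|\Psi-\mathcal G(S,\eta)\|_{C^{2,1/3}(\mathcal R)}\le C(\|S\|_{L^4}+|\eta|)^2 .
\label{quad}
\end{equation}
If $S_1,\dots,S_4$ are small in $C^{1/3}$, then (\ref{Ed}) can be solved too. The solution depends continuously on the data, and
\begin{equation}
\|(\Psi,\delta\lambda)\|_{C^{2,1/3}(\mathcal R)}\le C\Big(\sum_i\|S_i\|_{C^{1/3}}+|\eta|\Big).
\label{sch}
\end{equation}
If the $S_i$ come from a fluid obeying the Euler equations in the resulting metric, then $\Phi=0$ and the metric has the regularity stated in (i).
\end{lemma}

\begin{proof}
\emph{Spaces.} Let $C^m_d$ consist of functions of $(x,\theta)$ that extend evenly across $x=0$ and $\theta=0,\pi$, and whose product with $\cosh^dx$ is bounded in $C^{m,1/3}$. Division of an odd function by $\tanh x$ or $\sin\theta$ costs one derivative. The operator
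\[
D_l=\partial_x^2+l\coth x\,\partial_x+\partial_\theta^2+l\cot\theta\,\partial_\theta
\]
is the Laplacian of $\mathbb H^{l+1}\times\mathbb S^{l+1}$ on rotationally invariant functions. It satisfies $D_l\cosh^{-d}x\le-d(l-d)\cosh^{-d}x$. By the maximum principle and Schauder estimates \cite{GT}, $D_l:C^2_d\to C^0_d$ is an isomorphism for $0<d<l$.

We seek $\Psi-\Gamma S$ in the form
\[
\big(Z_1,\ Z_2,\ Z_3\tanh^2x+Z_0\cosh^{-4}x\big),\qquad Z_1\in C^2_{3/2},\quad Z_2\in C^2_{3/4},\quad Z_3\in C^2_{5/2},\quad Z_0\in\mathbb R .
\]
Write $X=\mathcal A\sin^2\theta$. In the coordinates $(x,\theta)$, the left sides of (\ref{Ea})--(\ref{Ec}) become
\begin{gather*}
D_2B,\qquad D_1U+\nabla\ln B\cdot\nabla\ln X+\frac{X^2}{\sigma^2}|\nabla\omega|^2-\Big(\frac{X^2}{\sigma^2}|\nabla\omega|^2\Big)_\K,\\
\big(\partial_x^2-\coth x\,\partial_x+\partial_\theta^2+3\cot\theta\,\partial_\theta\big)\omega+\nabla\ln(\mathcal A^2/B)\cdot\nabla\omega .
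\end{gather*}
Divide the third equation by $\tanh^2x$. The term $\Delta_2\Gamma S$ cancels $S$, up to terms containing derivatives of the cutoff. What remains involves only the logarithmic potential and its gradient, which are $C^{1/3}$ for $S\in L^4$. Together with the condition on $J_\mathrm{H}$, the equations thus define a smooth map of $(Z,S,\eta)$ into $C^0_{3/2}\times C^0_{3/4}\times C^0_{5/2}\times\mathbb R$.

We have $\nabla\ln\mathcal A_\K\to(2,0)$ and $\omega_\K=O(e^{-3x})$ at infinity. So the derivative in $(Z_1,Z_2,Z_3)$ is a triangular operator with diagonal $(D_2,D_1,D_3)$, plus first-order terms with decaying coefficients, which are compact. There is one further unknown and one further equation. The full derivative is therefore Fredholm of index zero.

\emph{Injectivity.} In the kernel, $B-1=0$. In vacuum one defines the twist potential by
\[
\partial_zY=X^2\varpi^{-1}\partial_\varpi\omega,\qquad\partial_\varpi Y=-X^2\varpi^{-1}\partial_z\omega .
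\]
It is constant on each half of the axis, and the two constants differ by $\pm8J_\mathrm{H}$. Put $\Upsilon=\delta Y/X_\K$, $P=\nabla\ln X_\K$ and $Q=\nabla Y_\K/X_\K$. Let $\Delta$ be the Laplacian of flat three-space with cylindrical coordinates $(\varpi,\varphi,z)$. The linearized vacuum equations are
\begin{equation}
\begin{aligned}
\Delta U+2Q\cdot(\nabla\Upsilon+\Upsilon P-UQ)&=F_1,\\
\Delta\Upsilon-2Q\cdot\nabla U-(|P|^2+|Q|^2)\Upsilon&=F_2,
\end{aligned}
\label{jac}
\end{equation}
with $F=0$. For any $F$, the pair $\Xi=(U,\Upsilon)$ satisfies
\[
\tfrac12\Delta|\Xi|^2=|\nabla U+Q\Upsilon|^2+|\nabla\Upsilon-QU|^2+|UQ-\Upsilon P|^2+\Xi\cdot F .
\]
Consequently
\begin{equation}
\Delta|\Xi|\ge-|F|\qquad\text{for }\varpi>0 .
\label{kato}
\end{equation}

In the kernel $\delta J_\mathrm{H}=0$, so we can normalize $\delta Y=O(e^{x/2}\sin^4\theta)$. Then $|\Xi|$ is bounded, subharmonic off a line, and tends to zero at infinity. Hence $\Xi=0$, and so $\delta\omega=0$. The implicit function theorem gives the solution and (\ref{quad}).

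\emph{The remaining equations.} Equation (\ref{Ed}), minus its Kerr version, is a Poisson equation for $\delta\lambda$ on the strip $x\in\mathbb R$, $0<\theta<\pi$. Its right side is in $C^0_{3/4}$, because $\alpha/\tanh x$ is positive and lies in $C^2_0$. Solve it with $\delta\lambda=U/2$ on the axis, using the barrier $\cosh^{-3/4}x\,\cos[\frac78(\theta-\frac\pi2)]$. Schauder estimates give (\ref{sch}).

Suppose that the Euler equations hold. The contracted Bianchi identity, valid for $C^2$ metrics in the sense of distributions, says that $\Phi$ is holomorphic in $x+i\theta$. It is continuous up to the boundary, where (\ref{Phi}) gives
\begin{align*}
\Phi&=2i\sqrt X\,\partial_x\alpha\;\partial_\theta(\ln\partial_x\alpha-\hat\lambda)&&\text{on the horizon},\\
\Phi&=-2\,\partial_\theta\sigma\,\big[\partial_\theta\hat\lambda+i\,\partial_x(\hat\lambda-\tfrac12\ln\mathcal A)\big]&&\text{on the axis}.
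\end{align*}
The boundary condition means that $\hat\lambda=\frac12\ln\mathcal A$ on the axis. So $\Phi$ is real on the axis and imaginary on the horizon. By reflection it extends to an entire $2\pi i$-periodic function. It grows at most like $e^{|x|/4}$, so it is constant, and hence zero.

The two boundary formulas now give constant surface gravity and $\partial_\theta\hat\lambda=0$ on the axis. Elliptic regularity makes $B$, $U$, $Z_3$ and $\hat\lambda$ smooth and even near the axis and the horizon. Also, $\omega$ is constant on the horizon. These are the standard conditions for a regular axis and a regular nondegenerate horizon \cite{Carter,CSR1}. The metric differs from Kerr by $O(r^{-3/4})$, with corresponding decay of derivatives.
\end{proof}

We also need sources concentrated on the equator. The difference $\mathcal G(S,\eta)-\Gamma S$ solves the linear equations with a compactly supported source, which involves only the logarithmic potential and its gradient. Applying $\mathcal G$ on a larger rectangle to that source defines $\mathcal G(S,\eta)$ whenever this gradient is locally in $L^4$.

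\begin{lemma}
\label{L5}
Let $\hat S_\epsilon(\varpi,\zeta)$ be supported in a fixed rectangle in $\{\varpi>0\}$, uniformly bounded in $C^{1/4}$ with respect to $\varpi$, and uniformly convergent to $\hat S_0$. Then the restrictions to $z=0$ of $\mathcal G(\epsilon^{-1}\hat S_\epsilon(\varpi,z/\epsilon),\eta)$ are locally bounded in $C^{1,1/4}$. They converge in $C^1$ to the restriction of $\mathcal G(\delta(z)\int\hat S_0\,\de\zeta,\eta)$.
\end{lemma}

\begin{proof}
The gradient of the logarithmic potential is an integral over $\zeta$ of the Poisson and conjugate Poisson integrals of $\hat S_\epsilon(\cdot,\zeta)$, taken at height $z-\epsilon\zeta$. So it is bounded and converges off the equator, hence locally in $L^4$.

On $z=0$ its $\varpi$-component is bounded in $C^{1/4}$ and converges uniformly, since the Hilbert transform is bounded on H\"older spaces. The remaining part of $\mathcal G$ converges in $W^{2,4}\subset C^{1,1/2}$.
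\end{proof}

\subsection{Relativistic profiles}

Let $\varpi_1$ and $L$ be the values of $\varpi$ at which the Kerr equator has circumferential radii $R_1$ and $R_2$. Put $y=\varpi/L$ and $y_1=\varpi_1/L$. For large $R_2$ we have $y_1\le1-\delta/2$. Also $\varpi_1\ge\varpi_0$, where $\varpi_0=\varpi_0(a,\delta)$ lies outside the photon orbit. In this subsection constants do not depend on $\varpi_1$ or $L$.

For $\Sigma\in\mathcal K$ put $\Sigma_L(\varpi)=L^{-1}\Sigma(\varpi/L)$. Its Newtonian potential in three-space is again denoted by $u$; on the equator it equals $u(y)$. Let $(0,U,\delta\omega)=\mathcal G(S,\eta)$, where
\begin{equation}
S=-8\pi\Sigma_L\,\delta(z)\,\big(0,\ 1+\vartheta,\ 2\varpi^2X^{-2}j\big),\qquad\eta=2u(0),
\label{layer}
\end{equation}
and the coefficients take their Kerr values.

Let $\phi$ be the first variation of $W$ on the equator under this perturbation, accompanied by $\delta(w^2)=\eta$ and $\delta\tilde a=\eta a$. Since $\Lambda$ depends only on $w^2\Omega$ and $\tilde a\Omega$,
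\begin{equation}
\phi=\tfrac12(1+\vartheta)U-j\,\delta\omega-\eta\,\Omega j .
\label{phi}
\end{equation}
The choice of $\eta$ makes $\phi$ close to $u$ even in the strong-field region.

\begin{lemma}
\label{L6}
For $y_1\le y\le1$ we have $|\phi-u|+y|\partial_y(\phi-u)|\le CL^{-1/2}\|\Sigma\|$.
\end{lemma}

\begin{proof}
By linearity assume $\|\Sigma\|=1$. Work in $z>0$, with $Y=0$ on the equator of the horizon. The pair $(1,Y_\K/X_\K)$ solves (\ref{jac}) with $F=0$, because $X$ and $Y$ can be rescaled together. Put
\[
\bar u=2u-\eta,\qquad U_1=U-2u,\qquad\Upsilon_1=(\delta Y-\eta Y_\K)/X_\K .
\]
Since $\delta J_\mathrm{H}=\eta a$, the numerator of $\Upsilon_1$ vanishes on the axis to fourth order. So $(U_1,\Upsilon_1)$ is bounded and tends to zero at infinity. It solves (\ref{jac}) with $F=(2|Q|^2\bar u,\,2Q\cdot\nabla\bar u)$.

The Kerr formulas give $|Q|\le C(1+|\mathbf x|)^{-3}$, where $\mathbf x$ is the position in three-space. Also $|\nabla\bar u|\le C/L$ and $\bar u(0)=0$. Hence $|F|\le CL^{-1}(1+|\mathbf x|)^{-3}$. On the equator,
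\[
\partial_zU_1=-4\pi\vartheta\Sigma_L,\qquad\Upsilon_1=d(\varpi)\equiv\frac{8\pi}{X}\int_0^\varpi\varpi'j\Sigma_L\,\de\varpi' .
\]
By (\ref{asym}), the $C^{1,1/4}$ norm of $d$ on $[\varpi/2,2\varpi]$, rescaled to unit length, is at most $Ce(\varpi)$. Here
\[
e(\varpi)=L^{-1/2}\min\{(\varpi/L)^{1/2},(L/\varpi)^2\}.
\]

Extend $d$ to $z>0$ by mollifying in $\varpi$ at scale $z$ and cutting off in $z/\varpi$. The extension $\Upsilon_e$ is supported in $z\le\varpi/2$, $\varpi\ge\varpi_0/2$, and satisfies
\[
|\Upsilon_e|+\varpi|\nabla\Upsilon_e|\le Ce,\qquad|\Delta\Upsilon_e|\le Ce\,\varpi^{-2}(z/\varpi)^{-3/4}.
\]
On this support $|P|+|Q|\le C/\varpi$. So passing to $\Xi=(U_1,\Upsilon_1-\Upsilon_e)$ adds at most $Ce\,\varpi^{-2}(z/\varpi)^{-3/4}$ to $|F|$. On the equator we now have $-\partial_z|\Xi|\le4\pi|\vartheta\Sigma_L|$.

By (\ref{kato}) and even reflection, $|\Xi|$ is at most a constant times the Newtonian potentials of $|F|$ and of the layer $|\vartheta\Sigma_L|$. Estimate these on dyadic shells.
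\begin{itemize}
\item The original $F$ contributes $C/L$ in total.
\item So does the layer, since $|\vartheta\Sigma_L|\le C(L\varpi)^{-1}(\varpi/L)^{1/4}$.
\item The added term contributes $Ce(2^i)$ from the $i$th shell, hence $CL^{-1/2}$ in total.
\end{itemize}
Thus $|U_1|+|\Upsilon_1|\le CL^{-1/2}$. Scale-invariant $C^{1,1/4}$ boundary estimates on half-balls of radius $\varpi/4$ now give
\[
\varpi\big(|\nabla U_1|+|\nabla\Upsilon_1|\big)\le CL^{-1/2}\qquad\text{for }z=0,\ \varpi\ge\varpi_0 .
\]

Put $\bar\omega=\delta\omega+\eta\omega_\K$. The definition of $Y$ gives, on the equator,
\[
\partial_\varpi\bar\omega=\varpi X^{-1}\partial_z\Upsilon_1-2(\bar u+U_1)\,\partial_\varpi\omega_\K=O(L^{-1/2}\varpi^{-2}).
\]
Integrating from infinity, $\bar\omega=O(L^{-1/2}\varpi^{-1})$. Finally, (\ref{phi}) can be rewritten as
\[
\phi-u=\tfrac12\vartheta\bar u+\tfrac12(1+\vartheta)U_1-j\bar\omega ,
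\]
and the claim follows from (\ref{asym}).
\end{proof}

Put $k_L(y)=L^{-3/2}k(Ly)$ and $b_L(y)=1/\beta(Ly)$. The relativistic profile equation is
\begin{equation}
\Sigma=\mathcal N_{k_L}f,\qquad f=\mathcal F\Sigma\equiv\Pi_{b_L}\phi .
\label{rel}
\end{equation}

\begin{lemma}
\label{L7}
For $L\ge L_*$, the map $\mathcal N_{k_L}\mathcal F$ has no fixed point on $\partial\mathcal O$ and has index $1$ on $\mathcal O$. At each fixed point, $f>0$ on $(y_1,1)$ and $f'(y_1)>0>f'(1)$. Moreover, $\max f$, $\max y^3f$ and $\int yk_Lf^q\,\de y$ lie between positive constants.
\end{lemma}

\begin{proof}
By (\ref{asym}) and the monotonicity of $\beta$,
\[
k_L+y|k_L'|\le Cy^{3/2},\qquad 0\le E_{b_L}\le Cy_1/y,\qquad y|E_{b_L}'|\le Cy_1/y,\qquad 1-E_{b_L}\ge c(1-y_1/y).
\]
Let $L\to\infty$ and $y_1\to y_*$. Then $k_L\to y^{3/2}$ and $E_{b_L}\to E_{1/y}$, in $C^1$ away from $y=0$.

Interpolate linearly between the Newtonian and relativistic versions of $f$ and of the weight. For large $L$, Lemma \ref{L6} shows that the resulting maps are defined on $\overline{\mathcal O}$ and have uniformly Lipschitz images. Any sequence of their fixed points with $L\to\infty$ has a subsequence converging in $C^{1/4}$ to an admissible solution of (\ref{newt}). By the choice of $C_0$ and $c_0$, such fixed points eventually avoid $\partial\mathcal O$. Lemma \ref{L3} gives the index. The same convergence gives the last assertion.

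It remains to check the signs along such a sequence. If $y_*>0$, then $f$ converges in $C^1$, and Lemma \ref{L1} applies. If $y_*=0$, that argument works on $[y_0,1]$ for any fixed $y_0>0$. Near the inner edge write
\[
f=\phi(y)-\phi(y_1)+[\phi(y_1)-\phi(1)](1-E_{b_L}).
\]
Here $\phi(y_1)-\phi(1)\ge c_0/2$. By Lemma \ref{L6},
\[
|\phi(y)-\phi(y_1)|\le C(y-y_1)+CL^{-1/2}\min\{1,\ln(y/y_1)\}\le C(y+L^{-1/2})(1-y_1/y).
\]
Hence $f\ge c(1-y_1/y)$ on $[y_1,y_0]$, if $y_0$ is small and $L$ is large.
\end{proof}

\subsection{Tori of finite height}

We now fix $L\ge L_*$ and $\varpi_1$, and write $\mathcal N=\mathcal N_{k_L}$. Constants in $O(\cdot)$ may depend on these radii.

Let $C^1_\circ$ be the space of $C^1$ functions on $[y_1,1]$ that vanish at both ends. By Lemma \ref{L7} and commutativity, $\mathcal F\mathcal N$ has index $1$ on a small bounded neighborhood $\mathcal U\subset C_\circ^1$ of the profiles $f$ found there. We choose $\mathcal U$ so that its boundary contains no fixed point, and so that every $f\in\overline{\mathcal U}$ is positive inside the interval with nonzero slopes at the ends. We extend such $f$ by zero.

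Choose a thin rectangle $\mathcal R$ whose interior contains the segment $[\varpi_1,L]$ of the equator. Choose it so that, for the Kerr metric, $W$ is defined on $\mathcal R$ and $\partial_z^2W<0$ there.

\emph{The map.} Let $\epsilon>0$ be small and $f\in\overline{\mathcal U}$. Take a trial metric on $\mathcal R$ with $(\Psi,\delta\lambda)=\epsilon^{1/2}\hat\Psi$, where $\hat\Psi$ is even in $z$ and lies in the closed unit ball of $C^{2,1/4}(\mathcal R)$. We proceed in four steps.
\begin{enumerate}
\item Put $\Sigma=\mathcal Nf$, $\eta=2\epsilon^2u(0)$ and $\tilde a=(1+\eta)a$.
\item Define $y_\Psi(\varpi)$ by $X(\varpi,0)=X_\K(Ly_\Psi,0)$. The circles $y_\Psi=y_1$ and $y_\Psi=1$ have circumferential radii $R_1$ and $R_2$. Choose $w$ near $1$ so that $W$ takes the same value on both circles. This is possible by (\ref{kerr}) and the implicit function theorem, since $\beta$ is strictly monotone.
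\item Define the fluid on $\mathcal R$ by
\begin{equation}
\ln h=\big[\epsilon^2f(y_\Psi(\varpi))+W(\varpi,z)-W(\varpi,0)\big]_+,\qquad\rho=\epsilon A\Big(\frac{h-1}{\epsilon^2}\Big)^n ,
\label{fluid}
\end{equation}
where
\[
A^{-1}=C_nL^{5/2}\int2\pi yk_Lf^q\,\de y,\qquad C_n=\sqrt2\int_{-1}^1(1-\zeta^2)^n\de\zeta .
\]
This is a polytrope with $(n+1)K=\epsilon^2(\epsilon A)^{-1/n}$. Compute the $S_i$ from this fluid and the trial metric.
\item Let $(\Psi^\sharp,\delta\lambda^\sharp)$ be the solution given by Lemma \ref{L4}. Repeat step 2 for it, obtaining $y_{\Psi^\sharp}$, $w^\sharp$ and $W^\sharp$. Define $f^\sharp\in C^1_\circ$ by requiring that $\epsilon^2f^\sharp(y_{\Psi^\sharp}(\varpi))-W^\sharp(\varpi,0)$ be constant between the edges.
\end{enumerate}
Put $\mathcal T_\epsilon(f,\hat\Psi)=\big(f^\sharp,\epsilon^{-1/2}(\Psi^\sharp,\delta\lambda^\sharp)\big)$ and $\mathcal T_0(f,\hat\Psi)=(\mathcal F\mathcal Nf,0)$.

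\emph{The limit $\epsilon\to0$.} All estimates below are uniform in $(f,\hat\Psi)$. The function $W$ is even in $z$ and tends to its Kerr value in $C^{2,1/4}$. Therefore
\[
\epsilon^{-2}[W(\varpi,\epsilon\zeta)-W(\varpi,0)]=\zeta^2\int_0^1(1-s)\,\partial_z^2W(\varpi,s\epsilon\zeta)\,\de s
\]
is at most $-c\zeta^2$. For bounded $\zeta$ it is bounded in $C^{1/4}$ with respect to $\varpi$, and it tends uniformly to $-\frac12\nu^2\zeta^2$.

So the fluid lies between the two edges and in $|z|\le C\epsilon$. The sources are $O(\epsilon)$. Since $n\ge1$, their Lipschitz constants are $O(1)$. Hence
\[
\|S_i\|_{C^{1/3}}=O(\epsilon^{2/3}),\qquad\|S_i\|_{L^4}=O(\epsilon^{5/4}).
\]
By (\ref{sch}), the second component of $\mathcal T_\epsilon$ is $O(\epsilon^{1/6})$ in $C^{2,1/3}$. By (\ref{quad}), $\Psi^\sharp=\mathcal G(S,\eta)+O(\epsilon^{5/2})$.

The sources $\epsilon^{-2}S$ have the form required in Lemma \ref{L5}. The pressure is $O(\epsilon^3)$ and drops out of the limit. Moreover,
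\[
Ae^{2\lambda}\int\big(f-\tfrac12\nu^2\zeta^2\big)_+^n\,\de\zeta=AC_nkf^q=\Sigma_L ,
\]
so the limiting source is exactly (\ref{layer}).

Thus $\epsilon^{-2}\Psi^\sharp$, restricted to the equator, is bounded in $C^{1,1/4}$ and converges in $C^1$ to the linear solution used in (\ref{phi}). In particular $(w^\sharp)^2=1+O(\epsilon^2)$. A Taylor expansion, with (\ref{kerr}), gives
\[
\epsilon^{-2}W^\sharp(\varpi,0)=\phi-\frac{(w^\sharp)^2-1-\eta}{\epsilon^2\beta}+o(1)\qquad\text{in }C^1 .
\]
The conditions at the edges then show that $f^\sharp$ is bounded in $C^{1,1/4}$ and that $f^\sharp\to\mathcal F\mathcal Nf$ in $C^1$.

For $\epsilon>0$ the sources depend continuously on $(\epsilon,f,\hat\Psi)$ in $C^{1/3}$. So $\mathcal T_\epsilon$ is a continuous compact homotopy on an interval $0\le\epsilon\le\epsilon_0$.

\emph{Fixed points.} The map $\mathcal T_0$ has index $1$ on the product of $\mathcal U$ and the unit ball, and it has no fixed point on the boundary. By compactness the same holds for $\epsilon\le\epsilon_0$, after decreasing $\epsilon_0$. The continuation theorem provides a connected set of fixed points joining $\epsilon=0$ to $\epsilon=\epsilon_0$.

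At a fixed point with $\epsilon>0$, the trial metric is the restriction of the global one, and $W^\sharp=W$. Step 4 and (\ref{fluid}) show that $\ln h-W$ is constant in the fluid. So the Euler equations and the law (\ref{law}) hold, and Lemma \ref{L4} yields all Einstein equations and (i).

The function $f$ is positive between the edges, with nonzero slopes at the edges, and $W$ is strictly concave in $z$. Hence the fluid is a single solid torus, bounded by a regular level set of $W$. Its edges are $R_1$ and $R_2$.

Both $H$ and $\rho_\mathrm{m}$ are continuous on the connected set, and they vanish only at $\epsilon=0$. Each therefore takes all sufficiently small positive values. As $\epsilon\to0$,
\[
\frac{H^2}{\epsilon^2}=2\max\frac{e^{2\lambda}f}{\nu^2}+o(1),\qquad
\frac{\rho_\mathrm{m}}{\epsilon}=A\max f^n+o(1),\qquad
\frac{M_\mathrm{d}}{\epsilon^2}=L\int2\pi y\,\Sigma\,u^t\,\de y+o(1),
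\]
and $f$ approaches the set of profiles in Lemma \ref{L7}. By that lemma and (\ref{asym}), these three quantities are comparable to $L^3$, $L^{-5/2}$ and $L$, with constants independent of the radii. Eliminating $\epsilon$ gives (\ref{scaling}) and the estimates in (ii). This completes the proof of the theorem. \qed

\section{Discussion}
\label{disc}

The impact model of OJ 287 treats the disk as light compared with the secondary hole. By (\ref{scaling}), at fixed radii the mass of our tori decreases like $H^2$. For any given secondary mass, the theorem therefore provides exact equilibria that are much lighter than the secondary.

Equation (\ref{scaling}) also accounts for the observation in \cite{DMM} that height and density cannot be chosen separately. On the constructed family they are comparable, up to the factor $M/R_2^4$. The table lists the two ratios, calculated from the published values for the seven solutions of \cite{DMM}.
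\begin{center}
\begin{tabular}{l|cccc|ccc}
$\gamma$&\multicolumn{4}{c|}{$5/3$}&\multicolumn{3}{c}{$4/3$}\\
Figure in \cite{DMM}&1&2&4&5&3&6&7\\ \hline
$M_\mathrm{d}R_2^2/(MH^2)$&2.1&1.9&2.9&2.8&2.5&2.5&2.7\\
$\rho_\mathrm{m}R_2^4/(MH)$&1.4&1.3&2.1&2.0&5.3&5.1&5.6
\end{tabular}
\end{center}
The masses of these tori differ by a factor of about 150, while the first ratio stays between 1.9 and 2.9. For Fig.\ 3 we used the density in the caption, which differs from the one in the text of \cite{DMM}. That paper uses the coordinate height and defines the disk mass through the asymptotic mass, so the comparison is only indicative.

The smallest inner radius reached in \cite{DMM} is close to the innermost stable circular orbit. The theorem shows that this orbit does not obstruct the equilibrium of wide, thin disks: the inner edge can lie anywhere between it and the photon orbit. Such disks should be expected to be unstable.

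The result has limitations. The constants $R_*$, $H_0$ and $C$ come from compactness arguments and are not explicit. We therefore do not certify the particular values $R_2\approx120M$ and $H\approx1.2M$ used for OJ 287. We prove neither uniqueness nor stability, and (\ref{scaling}) is asserted only for the solutions constructed here. The secondary hole and the radiation are not included.

\section{Summary}
\label{sum}

Self-gravitating Keplerian tori around spinning black holes had been known from numerical calculations. We have proved that they exist as solutions of the full Einstein--Euler system, for every subextremal spin and for $13/11<\gamma\le2$. One can prescribe an inner edge outside the photon orbit, a sufficiently distant outer edge, and any sufficiently small height. The tori are connected, with mass of order $MH^2/R_2^2$ and maximal density of order $MH/R_2^4$.

\end{document}
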